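\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DontPrintSemicolon

\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Insert}{\mathsf{Insert}}
\newcommand{\Extract}{\mathsf{ExtractMin}}
\newcommand{\Cutoff}{\mathsf{Cutoff}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\view}{\mathsf{Access}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\title{A Simple Differentially Oblivious Priority Queue\\ with Sublogarithmic Cost}
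\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the main theorem of Guo, Hong, and Li~[arXiv, 2026]. For at most $T$ operations, polynomially bounded priorities, constant $\eps>0$, and $\delta=\exp(-\Theta(\log^2T))$, the theorem provides an exact online $(\eps,\delta)$-differentially oblivious priority queue with $\polylog(T)$ private memory and $O(\log T/\log\log T)$ amortized total work. The original proof builds a private summary of every sorted array on the server. We show that no summary has to be built: a shifted binary search in the array itself returns a noisy rank and reveals nothing else. Further, our work bound holds on every execution, and not only in expectation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A priority queue kept on an untrusted server can leak its contents through the addresses it touches, even if all data are encrypted. Full obliviousness~\cite{GO96} forbids such leakage. For $T$ operations, it is achievable at amortized cost $O(\log T)$~\cite{Shi20,JLS21}, and Jacob, Larsen, and Nielsen~\cite{JLN19} show that this cost is necessary.

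Differential obliviousness (DO), introduced by Chan et al.~\cite{CCMS22}, asks only that the addresses be a differentially private~\cite{DMNS06} function of the input. Guo, Hong, and Li~\cite{GHL26} prove that this relaxation lowers the cost of integer priority queues to $O(\log T/\log\log T)$. They also prove that this is optimal for opaque payloads and polylogarithmic private memory.

Their queue stores past insertions in sorted segments and steers its accesses by noisy counts of the keys in each segment. Much of the construction serves to produce and maintain these counts. For every segment, it enumerates heavy dyadic intervals with a compressed trie, thresholds their noisy counts, writes them at padded checkpoints, sorts endpoint events, and quantizes the result. These summaries then determine a layout of padded bins and feed a lazy segment tree. This leads to the following question.
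\begin{center}
\em Can the optimal cost be reached with plain sorted arrays and binary search?
\end{center}

\subsection{Our Contributions}

We show that it can, and thereby reprove the main theorem of~\cite{GHL26} (Theorem~4.1 there, stated informally as Theorem~1.1) in the same model.

\begin{theorem}[Upper bound, informal]
For constant $\eps>0$, $\delta=\exp(-\Theta(\log^2T))$, and priorities bounded by $T^{O(1)}$, some exact online $(\eps,\delta)$-DO priority queue uses $\polylog(T)$ private words and $O(\log T/\log\log T)$ amortized total work on every execution.
\end{theorem}

We keep the outer design of~\cite{GHL26}, namely epochs, a hierarchy of segments, and prefetching up to a key cutoff. Table~\ref{tab:comparison} lists what changes, and Section~\ref{sec:related} gives detailed credit. The proof quotes two results: Hoeffding's inequality, and the non-private integer sets of P\u{a}tra\c{s}cu and Thorup~\cite{PT14}, which \cite{GHL26} also use for the client's local work.

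\begin{table}[!ht]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X}
\toprule
 & {\bf Guo, Hong, and Li~\cite{GHL26}} & {\bf This paper}\\
\midrule
Segment layout & Padded bins and a directory & A sorted array\\
Noisy counts & A summary built for each segment & Binary search, noise drawn on demand\\
Live counts & A lazy segment tree & One static number per $B$ records\\
Operation types & Hidden by a three-call wrapper & Encoded in the key\\
Total work bound & In expectation & On every execution\\
Private words & $O(\log^{14}T)$ & $O(\log^{13}T)$\\
\bottomrule
\end{tabularx}
\caption{The two constructions. Here $B=\polylog(T)$ is the epoch length.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base two, and $[n]=\{1,\ldots,n\}$. A priority queue starts empty and receives at most $T$ calls online, where $T$ is public. The call $\Insert(p,v)$ stores a payload $v$ with priority $p\in[U]$, for a public $U=T^{O(1)}$. The call $\Extract()$ deletes and reports the stored pair of least priority, taking the oldest among ties, and reports $\bot$ if there is none. An implementation is \emph{exact} if its answers are correct for all outcomes of its coins.

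We associate a \emph{record} with every call, including every extraction. The record of call $i$ holds the arguments of the call and the \emph{key}
\begin{align}
k_i=\begin{cases}
pT+i,&\text{if call $i$ is }\Insert(p,v),\\
i,&\text{if call $i$ is }\Extract().
\end{cases}
\label{eq:key}
\end{align}
Keys are distinct and lie in $[V]$, where $V$ is the least power of two with $V\ge(U+1)T$. The extraction calls are exactly those with key at most $T$. A record is \emph{live} if it comes from an insertion that a correct queue would still hold. Thus $\Extract$ must remove the live record of least key. For an interval $I$ of calls and $0\le x\le V$, the \emph{rank} of $x$ in $I$ is
\begin{align*}
F_I(x)=|\{i\in I\mid k_i\le x\}|.
\end{align*}

\subsection{Computation model and access patterns}

The model is that of~\cite{GHL26}. A client with private memory reads and writes words on a passive server, and each such access is a \emph{probe}. The client is a word-RAM with $w=\Theta(\log T)$-bit words, wide enough for a key and a pointer. It has the usual unit-time instructions, including multiplication, most significant bit, and drawing a random word. \emph{Total work} is the number of instructions plus the number of probes. A record takes $O(1)$ words. We only ever copy payloads, as the balls-and-bins model requires.

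For a sequence $\op$ of calls, the \emph{access pattern} $\view(\op)$ lists, call by call, the address and the read/write type of every probe. The contents of server words and the client's local steps are hidden. Locally, we use the following structure.

\begin{lemma}[Integer sets~\cite{PT14}]
\label{lem:sets}
A set of $n$ word-sized integers can be maintained deterministically in $O(n)$ words, so that insertion, deletion, and successor search take $O(1+\log n/\log w)$ time. The constants that the structure needs can be computed in $O(\log w)$ time.
\end{lemma}

We append to each key a pointer to its record. In a private set of $\polylog(T)$ records, insertion, deletion, lookup by key, and finding the minimum then take constant time. In particular, such a set can be sorted in linear time.

\subsection{Differential obliviousness}

Two call sequences of equal length are \emph{neighboring} if they differ in at most one call. Both the type and the arguments of that call may differ.

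\begin{definition}[Differential obliviousness~\cite{CCMS22}]
A priority queue is \emph{$(\eps,\delta)$-DO} if all neighboring $\op,\op'$ and all sets $\mathcal S$ of access patterns satisfy
\begin{align*}
\Pr[\view(\op)\in\mathcal S]\le e^\eps\Pr[\view(\op')\in\mathcal S]+\delta.
\end{align*}
\end{definition}

Our noise is binomial. If $\xi$ is a sum of $2H$ independent fair bits and $\Delta>0$, Hoeffding's inequality~\cite{Hoe63} gives
\begin{align}
\Pr[\,|\xi-H|\ge\Delta\,]\le2e^{-\Delta^2/H}.
\label{eq:hoeffding}
\end{align}

\section{Overview}
\label{sec:overview}

As in~\cite{GHL26}, calls are grouped into epochs of length $B=\polylog(T)$. The records of a finished epoch form a sorted segment on the server, and $\ell=\lceil\log T\rceil$ segments of equal length are merged into one. This gives $O(\log T/\log\log T)$ levels, and we spend constant work per record and level. Records are never removed from the hierarchy, so changing one call changes one key in at most one segment per level. Before each epoch, the client fetches the $B$ smallest live records, which lets it answer the whole epoch privately.

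Merging and fetching both read each segment up to some key $x$. For this it suffices to know the rank of $x$ plus a noise $N\in[0,Z]$, where $Z=\polylog(T)$. Our first observation is that this sum is the exact rank of $x$ in the array shifted by $N$ cells. We run binary search on the shifted array, and hide the shift by reading all $Z+1$ candidate cells at each comparison. The path of a binary search is determined by its answer, so the server learns only the noisy rank. Such a query costs $\polylog(T)$, which is affordable when $B$ is a larger polylogarithm.

To choose $x$ when fetching, we must estimate how many live records have key at most $x$. This number is a maximum, over suffixes of the history, of insertions up to $x$ minus extractions. It can therefore be assembled from ranks and from one such maximum inside each segment. Our second observation is that the maximum inside a segment changes by at most one when $x$ passes a key. So it is enough to tabulate it once per $B$ records, at the cutoffs that the merge computes anyway. The tables are derived from noisy ranks alone and cost no further privacy.

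\section{DO Priority Queue Construction}
\label{sec:construction}

The formal statement is as follows.

\begin{theorem}[DO priority queue]
\label{thm:main}
Let $c,\eps>0$ be constants, $T\ge4$, $\ell=\lceil\log T\rceil$, and $\delta=2^{-\nu}$ for a positive integer $\nu=O(\ell^2)$. For $U=\lfloor T^c\rfloor$, the priority queue of this section is exact, online, and $(\eps,\delta)$-DO. On every sequence of $t\le T$ calls and for all outcomes of its coins, it uses $O(\log^{13}T)$ private words and $O(t\log T/\log\log T)$ total work, including initialization.
\end{theorem}

Taking $\nu=\ell^2$ gives \cite[Theorem~4.1]{GHL26}. (For $T<4$, the client can store the whole queue.)

\subsection{Data Structure and Parameters}
\label{sec:layout}

Repeatedly halving $[V]$ gives a binary tree of \emph{dyadic intervals} with $h=1+\log V=O(\ell)$ levels. Set
\begin{align*}
s=2h\ell,\qquad L=1+2s\lceil1/\eps\rceil,\qquad H=L^2(\nu+s),\qquad Z=2hH,
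\end{align*}
and let the epoch length $B$ be the least power of two with $B\ge\ell^3Z$. Then $H=O(\ell^6)$, $Z=O(\ell^7)$, and $B=O(\ell^{10})$. Since $\ell\ge2$, we have $2\ell^2Z\le B$.

\paragraph{Segments.}
A \emph{segment} $r$ of level $j$ covers an interval of $|r|=B\ell^j$ calls, which we also denote by $r$. On the server, it consists of
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item an array $r[1],\ldots,r[|r|]$ of the records of these calls, sorted by key, each with a \emph{live bit};
\item a table $\beta_r[0],\ldots,\beta_r[|r|/B]$ of integers;
\item a noise tree, initially empty, which is described in Section~\ref{sec:ranks}.
\end{itemize}
The array and the table never change once written. Server memory is allocated consecutively and is not reused.

The client keeps a chronological list $\cR$ of the \emph{current} segments, which partition the calls of the finished epochs. Each level has at most $\ell$ current segments at any time. A level-$j$ segment satisfies $\ell^{j+1}\le B\ell^j\le T$, so all levels lie in $\{0,\ldots,d-1\}$, where $d=\lfloor\log T/\log\ell\rfloor\le\ell$. Hence $|\cR|\le\ell d\le\ell^2$.

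\paragraph{Stash, frontiers, and cache.}
The client's \emph{stash} lists the records of the current epoch. For each $r\in\cR$, the client stores a \emph{frontier} $f_r\in\{0,\ldots,|r|\}$. A record is \emph{loaded} if it is in the stash or in the first $f_r$ cells of a current segment $r$. The \emph{cache} $\cC$ is a private integer set of records. We will maintain the following invariant.
\begin{quote}
$(\ast)$\quad The cache holds exactly the live loaded records. A record that is not loaded has live bit $1$ if and only if it is live.
\end{quote}

\subsection{Noisy Ranks and Cutoffs}
\label{sec:ranks}

For every segment $r$ and dyadic interval $u$, let $\xi_{r,u}$ be a sum of $2H$ fair bits, all bits being independent. The \emph{noisy rank} of $x\in[V]$ in $r$ is
\begin{align*}
\tF_r(x)=F_r(x)+\sum_{u\ni x}\xi_{r,u}.
\end{align*}
The sum has $h$ terms, so we always have
\begin{align}
F_r(x)\le\tF_r(x)\le F_r(x)+Z.
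\label{eq:noise}
\end{align}
We draw $\xi_{r,u}$ when it is first needed and save it at node $u$ of the noise tree of $r$. This is a pointer-based binary tree that contains only the nodes visited so far.

\begin{lemma}[Rank queries]
\label{lem:rank}
The client can compute $\tF_r(x)$ with $O(\ell Z)$ work and $O(1)$ private words. The probes are determined by $r$, $x$, the answer $\tF_r(x)$, the earlier query points in $r$, and the server addresses allocated so far.
\end{lemma}

\begin{proof}
Walk from the root of the noise tree to the leaf $x$, creating the missing nodes, and compute $N=\sum_{u\ni x}\xi_{r,u}$. This draws at most $Z$ bits and takes $O(Z)$ work. Its probes do not depend on the records or on the noise values.

Let $n=|r|$. For $m\in[n+Z]$, let $y_m$ be the key of $r[m-N]$, taken to be $-\infty$ if $m-N<1$ and $+\infty$ if $m-N>n$. The sequence $y$ is sorted, and $y_m\le x$ holds exactly when $m\le N+F_r(x)=\tF_r(x)$. Binary search thus finds $\tF_r(x)$ with $O(\log(n+Z))=O(\ell)$ comparisons, and the indices $m$ that it tests are determined by $\tF_r(x)$. To obtain $y_m$, scan all cells of $r$ with index in $[m-Z,m]\cap[n]$ and privately keep cell $m-N$, if it exists. The scan costs $O(Z)$, and its addresses do not depend on $N$.
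\end{proof}

A second binary search turns an approximate counting function $\widehat g$ into a key. The procedure $\Cutoff(\widehat g,m,E)$ starts with $(a,b)=(0,V)$. While $b-a>1$, it evaluates $\widehat g$ at $z=(a+b)/2$, and sets $b\gets z$ if $\widehat g(z)\ge m+E$ and $a\gets z$ otherwise. It returns $b$ after $\log V$ evaluations. The function $\widehat g$ need not be monotone.

\begin{lemma}[Cutoffs]
\label{lem:cutoff}
Let $g(x)=|X\cap[1,x]|$ for a set $X\subseteq[V]$, let $m,E$ be positive integers, and suppose $|\widehat g-g|\le E$ on $[V]$. Then $x=\Cutoff(\widehat g,m,E)$ satisfies $\min\{m,|X|\}\le g(x)\le m+2E$.
\end{lemma}

\begin{proof}
Either $x=V$ or $\widehat g(x)\ge m+E$, which gives the lower bound. Either $x=1$ or $\widehat g(x-1)<m+E$. In both cases $g(x-1)<m+2E$, and $g(x)\le g(x-1)+1$ gives the upper bound.
\end{proof}

\subsection{Queue Operations}
\label{sec:operations}

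For a chronological list $R=(r_1,\ldots,r_q)$ of segments covering consecutive intervals, define
\begin{align}
\hQ_R(x)=\max_{1\le a\le q}\Bigl\{\beta_{r_a}\bigl[\lfloor\tF_{r_a}(x)/B\rfloor\bigr]
+\sum_{b>a}\bigl(\tF_{r_b}(x)-2\tF_{r_b}(T)\bigr)\Bigr\}.
\label{eq:estimate}
\end{align}
The table indices are in range because $Z<B$. One backward pass over $R$ evaluates $\hQ_R(x)$ with $2q$ rank queries and $q$ table reads. Section~\ref{sec:correctness} shows that $\hQ_\cR(x)$ is within $4\ell B$ of the number of live records with key at most $x$.

Algorithm~\ref{alg:call} handles one call. The stash, $\cC$, and $\cR$ are initially empty.

\begin{algorithm}[!htb]
\caption{The $i$-th call}
\label{alg:call}
Form the record of the call, with key $k_i$ as in~\eqref{eq:key}, and append it to the stash\;
\eIf{the call is an insertion}{add the record to $\cC$\;}{
  remove the minimum of $\cC$ and use it as the answer ($\bot$ if $\cC$ is empty)\;}
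\If{the stash has $B$ records}{
  Sort the stash, write it as a level-$0$ segment $r$ with arbitrary live bits, and clear it\;
  Set $f_r\gets B$ and $\beta_r[0],\beta_r[1]\gets0$, and append $r$ to $\cR$\;
  \While{$\cR$ ends with $\ell$ segments $r_1,\ldots,r_\ell$ of the same level}{
    replace them by $\Merge(r_1,\ldots,r_\ell)$\;}
  \tcp{Prefetch for the next epoch}
  $x\gets\Cutoff(\hQ_\cR,B,4\ell B)$\;
  \ForEach{$r\in\cR$, in order}{
    $e\gets\min\{|r|,\tF_r(x)\}$\;
    \While{$f_r<e$}{
      $f_r\gets f_r+1$; read $r[f_r]$, and add it to $\cC$ if its live bit is $1$\;}
  }
}
\end{algorithm}

\subsection{Merging}
\label{sec:merge}

Algorithm~\ref{alg:merge} merges $\ell$ segments into one of the next level. Each round produces $B$ records and one table entry. The buffer $\cW$ is a private integer set.

\begin{algorithm}[!htb]
\caption{$\Merge(r_1,\ldots,r_\ell)$}
\label{alg:merge}
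Allocate a segment $P$ of length $\ell|r_1|$, and set $f_P\gets0$ and $\beta_P[0]\gets0$\;
$\cW\gets\varnothing$, and $n_a\gets0$ for all $a\in[\ell]$\;
\For{$i\gets1$ \KwTo $|P|/B$}{
  $x_i\gets\Cutoff(\tF_{r_1}+\cdots+\tF_{r_\ell},\,iB,\,B)$\;
  $\beta_P[i]\gets\hQ_{(r_1,\ldots,r_\ell)}(x_i)$\;
  \For{$a\gets1$ \KwTo $\ell$}{
    $e\gets\min\{|r_a|,\tF_{r_a}(x_i)\}$\;
    \While{$n_a<e$}{
      $n_a\gets n_a+1$; read $\rho\gets r_a[n_a]$\;
      \If{$n_a\le f_{r_a}$}{
        set the live bit of $\rho$ to $1$ if its key is in $\cC$, and to $0$ otherwise\;
        delete its key from $\cC$, if present\;}
      Add $\rho$ to $\cW$\;
    }
  }
  Move the $B$ smallest records of $\cW$, in order, to the next $B$ cells of $P$\;
}
\KwRet{$P$}\;
\end{algorithm}

\begin{lemma}[Merging]
\label{lem:merge}
Algorithm~\ref{alg:merge} writes all records of $r_1,\ldots,r_\ell$ in sorted order, and $|\cW|\le4B$ throughout. With $x_0=0$, its cutoffs satisfy
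\begin{align}
iB\le F_P(x_i)\le(i+2)B\qquad(0\le i\le|P|/B).
\label{eq:samples}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:noise}, $\sum_a\tF_{r_a}$ is within $\ell Z\le B$ of $\sum_aF_{r_a}=F_P$. Lemma~\ref{lem:cutoff} gives~\eqref{eq:samples} for $i\ge1$, and $F_P(0)=0$.

After the reads of round $i$, we have $n_a\ge F_{r_a}(x_i)$ for all $a$. So every record with key at most $x_i$ has been read, and these include the $iB$ smallest. By induction, the earlier rounds wrote the $(i-1)B$ smallest. Round $i$ therefore writes the next $B$.

For the buffer, let $x^*=\max\{x_1,\ldots,x_i\}$. During round $i$ we have $n_a\le F_{r_a}(x^*)+Z$ for all $a$. So at most $F_P(x^*)+\ell Z\le(i+3)B$ records have been read, and $(i-1)B$ of them have already left $\cW$.
\end{proof}

\section{Analysis}
\label{sec:analysis}

We prove exactness, privacy, and the resource bounds in turn. Only the privacy proof involves probability. All other statements hold for every value of the noise.

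\subsection{Correctness}
\label{sec:correctness}

For an interval $I$ of calls and $0\le x\le V$, define
\begin{align*}
A_I(x)=F_I(x)-2F_I(T),\qquad Q_I(x)=\max_J A_J(x),
\end{align*}
where $J$ ranges over the suffixes of $I$, including the empty one. For $x\ge T$, the value $A_I(x)$ is the number of insertions in $I$ with key at most $x$ minus the number of extraction calls in $I$.

\begin{lemma}[Live counts]
\label{lem:live}
The functions $Q_I$ have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=0pt]
\item After call $t$, exactly $Q_{[t]}(x)$ live records have key at most $x$.
\item If $I$ is the concatenation of $I_1,\ldots,I_q$, then $Q_I=\max_a\bigl\{Q_{I_a}+\sum_{b>a}A_{I_b}\bigr\}$.
\item $Q_I(0)=0$, and $|Q_I(x)-Q_I(y)|\le|F_I(x)-F_I(y)|$ for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x<T$, no live record has key at most $x$. Also $A_J(x)\le0$ for all $J$, so $Q_I(x)=0$ for all $I$. This proves (i) for $x<T$ and the first part of (iii).

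Now let $x\ge T$, and let $\lambda_t$ be the number of live records with key at most $x$ after call $t$. An insertion raises this number by one if its key is at most $x$. An extraction lowers it by one unless it is zero. So $\lambda_0=0$ and $\lambda_t=\max\{0,\lambda_{t-1}+A_{\{t\}}(x)\}$. The values $Q_{[t]}(x)$ obey the same recurrence, because a suffix of $[t]$ is either empty or a suffix of $[t-1]$ followed by $t$. This proves (i).

For (ii), a suffix of $I$ is a suffix of some $I_a$ followed by $I_{a+1},\ldots,I_q$, and $A$ is additive over disjoint intervals. For (iii), every suffix $J$ of $I$ satisfies $|A_J(x)-A_J(y)|=|F_J(x)-F_J(y)|\le|F_I(x)-F_I(y)|$, and this bound passes to the maximum.
\end{proof}

The estimate~\eqref{eq:estimate} is the identity (ii) with every term replaced by an approximation. Each candidate in its maximum uses only one table entry, so the error grows additively with the level.

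\begin{lemma}[Accuracy of the estimate]
\label{lem:estimate}
Let $R$ be a list of at most $\ell^2$ consecutive segments of level at most $j$, which together cover the interval $I$. Then $|\hQ_R(x)-Q_I(x)|\le(4j+2)B$ for all $x\in[V]$.
\end{lemma}

\begin{proof}
We use induction on $j$. Fix $r\in R$ and let $i=\lfloor\tF_r(x)/B\rfloor$. We claim that
\begin{align}
|\beta_r[i]-Q_r(x)|\le(4j+1)B.
\label{eq:table}
\end{align}
If $r$ has level $0$, then $\beta_r[i]=0$, and $|Q_r(x)|\le F_r(x)\le B$ by Lemma~\ref{lem:live}(iii). Otherwise $j\ge1$, and $r$ was merged from $\ell$ segments of level at most $j-1$. Let $x_i$ be the $i$-th cutoff of that merge. The induction hypothesis gives $|\beta_r[i]-Q_r(x_i)|\le(4j-2)B$; for $i=0$, both terms are zero. By~\eqref{eq:noise}, we have $iB-Z\le F_r(x)<(i+1)B$. Together with~\eqref{eq:samples}, this gives $|F_r(x)-F_r(x_i)|\le3B$. Lemma~\ref{lem:live}(iii) then gives $|Q_r(x)-Q_r(x_i)|\le3B$, and~\eqref{eq:table} follows.

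Again by~\eqref{eq:noise}, each term $\tF_r(x)-2\tF_r(T)$ is within $2Z$ of $A_r(x)$. So each candidate in~\eqref{eq:estimate} is within $(4j+1)B+2\ell^2Z\le(4j+2)B$ of the corresponding candidate in Lemma~\ref{lem:live}(ii). The same bound holds for the two maxima.
\end{proof}

Consider the prefetch in call $t$. The list $\cR$ covers $[t]$ and its levels are below $\ell$, so $|\hQ_\cR-Q_{[t]}|\le4\ell B$. By Lemma~\ref{lem:live}(i), we may apply Lemma~\ref{lem:cutoff} to the set of live keys. The prefetch cutoff $x$ therefore satisfies
\begin{align}
\min\{B,Q_{[t]}(V)\}\le Q_{[t]}(x)\le(8\ell+1)B.
\label{eq:prefetch}
\end{align}

\begin{lemma}[Exactness]
\label{lem:exact}
The queue maintains $(\ast)$ and answers every call correctly.
\end{lemma}

\begin{proof}
We argue by induction over the execution. An insertion adds a live loaded record to $\cC$. Writing a level-$0$ segment keeps its records loaded, since $f_r=B$. A merge makes all its records unloaded. Those that were loaded take their live bit from $\cC$ and leave $\cC$, and the others keep their bit. A prefetch adds to $\cC$ exactly the newly loaded records with bit $1$. All these steps preserve $(\ast)$. So does an extraction, whose own record is not live, provided that its answer is correct.

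It remains to check the answers. If all live records are loaded, as in the first epoch, then $(\ast)$ gives the correct answer. Consider a later epoch, and let $x$ be the cutoff of the preceding prefetch. By~\eqref{eq:noise}, $f_r\ge F_r(x)$ for all $r\in\cR$. New records enter the stash, so whenever an answer is chosen in this epoch, all records with key at most $x$ are loaded. By~\eqref{eq:prefetch}, one of two cases holds at the start of the epoch. In the first, every live key is at most $x$, and then all live records stay loaded. In the second, at least $B$ live keys are at most $x$. Fewer than $B$ extractions of the epoch precede any of its calls, so one of these keys is still live. The least live key is then at most $x$, so its record is loaded and is the minimum of $\cC$.
\end{proof}

\subsection{Privacy Analysis}
\label{sec:privacy}

\begin{lemma}[Privacy]
\label{lem:privacy}
The queue is $(\eps,2^{-\nu})$-DO.
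\end{lemma}

\begin{proof}
Fix the number $t$ of calls. It determines which segments are created, in which calls, and which intervals they cover. Drawing each noise value at first use is equivalent to drawing the whole finite vector $\xi=(\xi_{r,u})$ in advance. Let $\mu$ be its law.

\medskip\noindent\textit{The noisy ranks determine the access pattern.}
Given $t$ and the functions $\tF_r$, one can replay both algorithms without the records. Every cutoff, table index, table entry, frontier, and cursor $n_a$ is computed from noisy ranks and earlier such values. The probes of rank queries are given by Lemma~\ref{lem:rank}. Every other probe accesses a table at a known index, reads the cell at a frontier or cursor, or writes the next cell of a new segment, in batches of exactly $B$. Allocation is consecutive, so all addresses are known too. Tests on call types, live bits, and $\cC$ affect only private steps and the contents written.

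\medskip\noindent\textit{Changing one call is a small shift of the noise.}
Let $\op$ and $\op'$ differ in call $i$, and let $F_r$ and $F'_r$ be their rank functions. These agree unless $r$ covers call $i$. At most one segment per level does so, hence at most $\ell$ segments in all. For each of them, one key is replaced, so $F_r-F'_r$ is plus or minus the indicator of a possibly empty subinterval of $[V]$. This subinterval is a disjoint union of dyadic intervals, at most two of each of the $h$ lengths. Thus there is a vector $\sigma$, depending only on $\op$ and $\op'$, with entries in $\{-1,0,1\}$ and at most $2h\ell=s$ nonzero entries, such that
\begin{align*}
F_r(x)-F'_r(x)=\sum_{u\ni x}\sigma_{r,u}\qquad\text{for all $r$ and all $x\in[V]$}.
\end{align*}
So $\op$ with noise $\xi$ and $\op'$ with noise $\xi+\sigma$ have the same noisy ranks. Whenever both vectors lie in the support of $\mu$, the two executions have the same access pattern.

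\medskip\noindent\textit{The shift changes probabilities little.}
Call $\xi$ \emph{good} if $|\xi_{r,u}-H|<H/L$ whenever $\sigma_{r,u}\ne0$. By~\eqref{eq:hoeffding}, $\xi$ fails to be good with probability at most $2se^{-H/L^2}=2se^{-s}e^{-\nu}\le2^{-\nu}$. Note that $H/L$ is an integer. For an integer $z$ with $|z-H|<H/L$, we have $z\pm1\in[0,2H]$ and
\begin{align*}
\frac{\binom{2H}{z}}{\binom{2H}{z+1}}=\frac{z+1}{2H-z}\le\frac{H+H/L}{H-H/L}=1+\frac{2}{L-1}\le e^{\eps/s}.
\end{align*}
By the symmetry $z\mapsto2H-z$, also $\binom{2H}{z}\le e^{\eps/s}\binom{2H}{z-1}$. Hence $\mu(\xi)\le e^\eps\mu(\xi+\sigma)$ for every good $\xi$. Sum this over the good $\xi$ for which $\view(\op)\in\mathcal S$. Since $\xi\mapsto\xi+\sigma$ is injective, we obtain
\begin{align*}
\Pr[\view(\op)\in\mathcal S]\le e^\eps\Pr[\view(\op')\in\mathcal S]+2^{-\nu},
\end{align*}
as required.
\end{proof}

\subsection{Work and Space Bounds}
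\label{sec:resources}

\begin{lemma}[Resource bounds]
\label{lem:resources}
Every execution of $t\le T$ calls uses $O(\ell^{13})$ private words and $O(t\log T/\log\log T)$ total work.
\end{lemma}

\begin{proof}
\noindent\textit{Private space.}
By $(\ast)$, the stash contributes at most $B$ records to $\cC$, and so does a newly created segment. The contribution of a segment $r$ grows only when a prefetch advances $f_r$. After such an advance, with cutoff $x$, we have $f_r\le F_r(x)+Z$. At most $Z$ loaded records of $r$ then have key above $x$, and by~\eqref{eq:prefetch} at most $(8\ell+1)B$ of the others are live. Since $|\cR|\le\ell^2$, we get $|\cC|=O(\ell^3B)=O(\ell^{13})$ at all times. The stash, its sorting, and $\cW$ take $O(B)$ words. All other state takes $O(\ell^2)$ words, as a merge keeps only its current cutoff. In particular, every integer-set operation takes constant time by Lemma~\ref{lem:sets}.

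\medskip\noindent\textit{Total work.}
Each call takes $O(1)$ work on the stash and the cache, and each level-$0$ segment takes $O(B)$ work to create.

A round of a merge makes $O(h\ell)=O(\ell^2)$ rank queries, which cost $O(\ell^3Z)=O(B)$ by Lemma~\ref{lem:rank}. The rest of the merge costs $O(1)$ per record, so a segment $P$ is created with $O(|P|)$ work. Its frontier never decreases, so all advances of $f_P$ together also cost $O(|P|)$. The segments ever created on one level cover disjoint subintervals of $[t]$. These costs therefore sum to $O(td)$.

Each of the at most $t/B$ prefetches also makes $O(h|\cR|)=O(\ell^2d)$ rank queries, at cost $O(dB)$. This again sums to $O(td)$, and $d\le\log T/\log\log T$.

Finally, the first call computes the parameters and the constants of Lemma~\ref{lem:sets} in $O(\log w)=O(\log T/\log\log T)$ steps. Nothing else is initialized in advance.
\end{proof}

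\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:call} is online. It is exact by Lemma~\ref{lem:exact} and $(\eps,\delta)$-DO by Lemma~\ref{lem:privacy}, and Lemma~\ref{lem:resources} gives the bounds on space and work.
\end{proof}

\section{Related Work and Discussions}
\label{sec:related}

\paragraph{The original construction.}
The theorem is due to Guo, Hong, and Li~\cite{GHL26}, and so is the architecture used here. From them we take the epochs, the base-$\ell$ hierarchy, the retention of extracted records to limit sensitivity, bounded dyadic noise for each segment, merging and prefetching up to noisy cutoffs, monotone frontiers, and the use of integer sets. Our Lemma~\ref{lem:live}(i) is their reflection identity, a form of Lindley's recursion~\cite{Lin52}. Lemma~\ref{lem:cutoff} and our arguments for exactness and cache size follow their Lemmas~5.2 and~5.3. What we add is the rank query of Lemma~\ref{lem:rank}, the tables behind Lemma~\ref{lem:estimate}, and the encoding of extractions as keys. We do not revisit their lower bound or their extension to general privacy parameters (Theorems~6.1 and~5.8 there).

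\paragraph{Differential obliviousness.}
Chan et al.~\cite{CCMS22} pace sequential accesses by noisy prefix sums and absorb the error in a small buffer, and our merge follows this principle. Beimel, Nissim, and Zaheri~\cite{BNZ19} give a DO search in a sorted array, which is the closest precedent we know for Lemma~\ref{lem:rank}. For many queries, they divide the privacy budget or use an oblivious RAM. Here the noise is a fixed random function of the key, so further queries cost no privacy. Noisy counts also drive the private range index of Sahin et al.~\cite{SAAEP18}.

\paragraph{Standard ingredients.}
Dyadic noise is the binary tree mechanism~\cite{DNPR10,CSS11}, used here with the noise summed along a root-to-leaf path. Binomial noise was analyzed by Dwork et al.~\cite{DKMMN06}. Because it is bounded and takes a fixed time to sample, our work bound needs no expectation. The hierarchy is an instance of the logarithmic method~\cite{BS80}, and the tables resemble the evenly spaced samples of Munro and Paterson~\cite{MP80}.

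\section{Conclusion}

We have reproved the $O(\log T/\log\log T)$ upper bound for exact DO priority queues with one private primitive, a noisy rank query on a sorted array. Since the whole access pattern is a function of the noisy ranks, privacy follows from a single shift of the noise vector. The private space is still a large polylogarithm, and the work bound is still amortized. The corresponding questions raised in~\cite{GHL26} are not settled here.

\section*{AI disclosure}
This manuscript was written by Claude, an AI system. Its proofs have not been refereed or machine-checked.

\begin{thebibliography}{99}

\bibitem{GO96}
O.~Goldreich and R.~Ostrovsky.
Software protection and simulation on oblivious RAMs.
\emph{Journal of the ACM}, 43(3):431--473, 1996.

\bibitem{Shi20}
E.~Shi.
Path oblivious heap: Optimal and practical oblivious priority queue.
In \emph{IEEE Symposium on Security and Privacy}, pages 842--858, 2020.

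\bibitem{JLS21}
Z.~Jafargholi, K.~G. Larsen, and M.~Simkin.
Optimal oblivious priority queues.
In \emph{SODA}, pages 2366--2383, 2021.

\bibitem{JLN19}
R.~Jacob, K.~G. Larsen, and J.~B. Nielsen.
Lower bounds for oblivious data structures.
In \emph{SODA}, pages 2439--2447, 2019.

\bibitem{CCMS22}
T.-H.~H. Chan, K.-M. Chung, B.~M. Maggs, and E.~Shi.
Foundations of differentially oblivious algorithms.
\emph{Journal of the ACM}, 69(4):27:1--27:49, 2022. Preliminary version in SODA 2019.

\bibitem{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
In \emph{TCC}, pages 265--284, 2006.

\bibitem{GHL26}
Z.~Guo, C.~Hong, and Z.~Li.
Differentially oblivious priority queues with sublogarithmic cost.
arXiv:2611.04776, 2026.

\bibitem{PT14}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
Dynamic integer sets with optimal rank, select, and predecessor search.
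In \emph{FOCS}, pages 166--175, 2014.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{Lin52}
D.~V. Lindley.
The theory of queues with a single server.
\emph{Proceedings of the Cambridge Philosophical Society}, 48(2):277--289, 1952.

\bibitem{BNZ19}
A.~Beimel, K.~Nissim, and M.~Zaheri.
Exploring differential obliviousness.
In \emph{APPROX/RANDOM}, pages 65:1--65:20, 2019.

\bibitem{SAAEP18}
C.~Sahin, T.~Allard, R.~Akbarinia, A.~El~Abbadi, and E.~Pacitti.
A differentially private index for range query processing in clouds.
In \emph{ICDE}, pages 857--868, 2018.

\bibitem{DNPR10}
C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum.
Differential privacy under continual observation.
In \emph{STOC}, pages 715--724, 2010.

\bibitem{CSS11}
T.-H.~H. Chan, E.~Shi, and D.~Song.
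Private and continual release of statistics.
\emph{ACM Transactions on Information and System Security}, 14(3), 2011.

\bibitem{DKMMN06}
C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor.
Our data, ourselves: Privacy via distributed noise generation.
In \emph{EUROCRYPT}, pages 486--503, 2006.

\bibitem{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{Journal of Algorithms}, 1(4):301--358, 1980.

\bibitem{MP80}
J.~I. Munro and M.~S. Paterson.
Selection and sorting with limited storage.
\emph{Theoretical Computer Science}, 12(3):315--323, 1980.

\end{thebibliography}

\end{document}
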